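\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,bm}
\def\BZ{\ensuremath{\text{BZ}}}
\def\dd{\mathrm{d}}
\def\ee{\mathrm{e}}
\def\ii{\mathrm{i}}
\def\un{\text{I}}
\def\tr{\operatorname{tr}}
\def\av#1{\langle #1\rangle}

\begin{document}
\title{Bloch Conventions and the Landau Limit\\ of Band Geometry in Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Bloch convention sets how closely a Chern band can reproduce the geometry of the lowest Landau level, whatever the Hamiltonian. The fluctuations of the Berry curvature and the violation of the trace condition obey a trade-off on the scale $r\,\ee^{-\pi r/\sqrt3}$. The integer $r$ cannot exceed the Chern number in the periodic convention, but reaches the number of orbitals in the canonical one. The exponent, the prefactor and the whole trade-off line are asymptotically optimal.
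\end{abstract}

The Berry curvature and the quantum metric are now standard guides in the search for lattice analogues of quantum Hall states. The lowest Landau level has a uniform curvature, equal to the trace of its metric, and a Chern band is commonly rated by its departure from these two properties \cite{Roy,Jackson,CanoWang}. Neither departure is determined by the hopping amplitudes alone. Fruchart, Carpentier and Gaw\k{e}dzki \cite{FCG} showed that the periodic and the canonical conventions for Bloch Hamiltonians, called I and II \cite{BenaMontambaux}, define different parallel transports and generically give different curvatures to the same band. Later work separated the quantities that depend on the positions assigned to the orbitals from those that do not, and optimized these positions for a given band \cite{SimonRudner,Huhtinen,WangRacaSimon}. Some differences between the conventions survive even a change of model. With unit Chern number, the trace condition cannot hold exactly in convention I \cite{JianGuQi}, whereas it can in convention II \cite{KapitMueller,Zhao}.

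With finitely many orbitals, the two Landau properties never hold together, as proved by Varjas \emph{et al.} \cite{Varjas} and by Mera and Ozawa \cite{MeraOzawa}. Particular families of models approach them as the unit cell grows \cite{KapitMueller,MeraOzawa,Harper}, and Shiga and Fukui recently explored their competition with a gradient flow \cite{ShigaFukui}. These no-go theorems are qualitative. To our knowledge, it has not been determined how close a band can come to the Landau geometry, nor how the answer depends on the convention. Here we solve this problem asymptotically. We attach an integer to each convention, derive from it lower bounds valid for all Chern bands, and construct bands that reach the asymptotic bound. This turns the inequivalence found in \cite{FCG} into a sharp statement about all models at once. At fixed Chern number and Bravais lattice, adding orbitals brings convention II exponentially close to the Landau limit, while convention I stays a finite distance away.

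We work with a planar crystal whose Bravais lattice $\Gamma$ has cell area $\mathcal A$ and shortest nonzero vectors of length $a$. The unit cell carries $N$ orbitals at positions $x_1,\dots,x_N$, some of which may coincide. The Bloch functions form a bundle $\mathcal H$ of rank $N$ over $\BZ=\bm R^2/\Gamma^\star$. As in \cite{FCG}, $e^{\un i}_k$ denotes the periodic frame obtained by Fourier transforming the orbitals of one unit cell. By a \emph{convention} we mean a list of vectors $\xi_1,\dots,\xi_N\in\bm R^2$, or the flat connection on $\mathcal H$ for which the sections
\begin{equation}
e^{i}_k=\ee^{-\ii k\cdot\xi_i}\,e^{\un i}_k
\label{frame}
\end{equation}
are parallel. Taking all $\xi_i\in\Gamma$ gives convention I, with an arbitrary unit cell. Taking $\xi_i=x_i-x_0$ for some origin $x_0$ gives convention II.

A band is a smooth line subbundle $\mathcal E\subset\mathcal H$. Nothing is assumed about its dispersion or about the range of the hoppings. If $P_k$ is the matrix of its projector in the frame \eqref{frame}, its curvature and metric are
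\begin{equation}
F=\tr(P\,\dd P\wedge\dd P)=\ii\,\Omega\,\dd k_1\wedge\dd k_2,\qquad
g_{\mu\nu}=\tfrac12\tr(\partial_\mu P\,\partial_\nu P).
\end{equation}
We write $\av{\cdot}$ for the average over $\BZ$, and $\widehat f(\gamma)=\av{\ee^{-\ii\gamma\cdot k}f}$, $\gamma\in\Gamma$, for Fourier coefficients. We suppose that the Chern number is nonzero, call its absolute value $C$, and orient the plane so that $B=\av\Omega=C\mathcal A/2\pi$ is positive. The two usual figures of merit, and a dimensionless combination of them, are
\begin{equation}
\sigma=\av{(\Omega-B)^2}^{1/2},\qquad T=\av{\tr g}-B\geq0,\qquad
D=\frac\sigma B+\sqrt{\frac{2T}B}\,.
\end{equation}
The Landau geometry corresponds to $D=0$. Finally, we sort the orbitals into classes according to the value of $\xi_i$ modulo $\Gamma$. If the classes have $N_1,N_2,\dots$ elements, we set
\begin{equation}
r=\sum_l\min(N_l,C),\qquad t=\frac{2\pi r}{\sqrt3}\,.
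\label{rank}
\end{equation}
One always has $r\leq N$. In convention I, $r=\min(N,C)$. In convention II with one orbital per site, $r=N$.

We shall establish the following four statements.

(i) \emph{Every Chern band, in every convention, satisfies}
\begin{equation}
\frac TB+\frac{\sigma^2}{Ba^2}\ \geq\ \frac{\ee^{-t}}{13\,t}\,.
\label{allr}
\end{equation}
\emph{In convention I with $C=1$, the right-hand side may be replaced by $1/30$, for all $N$.}

(ii) \emph{For any sequence of crystals, conventions and Chern bands with $r\to\infty$ and $B/a^2\leq\ee^{o(r)}$,}
\begin{equation}
\frac\sigma B+\sqrt{\frac{2T}B}\ \geq\ (1-o(1))\,D_r,\qquad
D_r=\sqrt6\;t\,\ee^{-t/2}=2\sqrt2\,\pi\,r\,\ee^{-\pi r/\sqrt3}.
\label{main}
\end{equation}
The growth condition only requires $C$ and the aspect ratio $\mathcal A/a^2$ to be subexponential in $r$.

(iii) \emph{For each $\theta\in[0,1]$, there are such sequences, indexed by all large $r$, with}
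\begin{equation}
\frac\sigma B=(1-\theta)(1+o(1))\,D_r,\qquad \sqrt{\frac{2T}B}=\theta\,(1+o(1))\,D_r .
\label{line}
\end{equation}
\emph{They exist in convention II with $N=r$ and any fixed $C$, and in convention I with $N=C=r$.}

(iv) \emph{Fix $\Gamma$, and let $z$ be the number of its shortest vectors. In convention II at fixed $C$, the infimum of $D$ over all positions of $N$ orbitals and all bands is $\exp(-\pi N/\sqrt3+O(\sqrt N))$. In convention I, the infimum over all $N$ and all bands with a given $C$ is, as $C\to\infty$,}
\begin{equation}
(\sqrt z+o(1))\;t_\Gamma\,\ee^{-t_\Gamma/2},\qquad t_\Gamma=\pi Ca^2/\mathcal A .
\label{convI}
\end{equation}

The starting point is to regard the band as a wave function in a uniform magnetic field on the $k$-plane, a viewpoint familiar for bands with $T=0$ \cite{Claassen,WangCano}. Choose a smooth unit section $\sum_iu_i(k)e^i_k$ of $\mathcal E$ over $\bm R^2$. Its components obey
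\begin{equation}
u_i(k+G)=\ee^{\ii\chi_G(k)}\,\ee^{\ii G\cdot\xi_i}\,u_i(k),\qquad G\in\Gamma^\star,
\label{quasi}
\end{equation}
with real functions $\chi_G$ independent of $i$. We denote by $(\cdot,\cdot)$ the pointwise scalar product in $\bm C^N$, antilinear in its first argument, and put $\|f\|^2=\av{|f|^2}$. The Berry connection $-\ii(u,\partial_\mu u)$ has curl $\Omega$. Let $\phi$ be the periodic function of zero mean with $\Delta\phi=\Omega-B$, and let
\begin{equation}
\Pi_1=-\ii\partial_1+\tfrac12Bk_2,\qquad\Pi_2=-\ii\partial_2-\tfrac12Bk_1,\qquad
b=\frac{\Pi_1+\ii\Pi_2}{\sqrt{2B}}\,,
\end{equation}
so that $[b,b^\dagger]=1$. The real vector field $\alpha_\mu=(u,\Pi_\mu u)$ has curl $\Delta\phi$. Since $\bm R^2$ is simply connected, we may choose the phase of $u$ so that $\alpha=(-\partial_2\phi,\partial_1\phi)$. The vectors $X_\mu=(\Pi_\mu-\alpha_\mu)u$ are orthogonal to $u$ and satisfy $g_{\mu\nu}=\operatorname{Re}(X_\mu,X_\nu)$ and $\Omega=2\operatorname{Im}(X_1,X_2)$. Hence $\eta=X_1+\ii X_2$ has $|\eta|^2=\tr g-\Omega$. With $\partial_+=\partial_1+\ii\partial_2$, we obtain
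\begin{equation}
\sqrt{2B}\,bu=\eta+\ii(\partial_+\phi)u,\qquad(u,\eta)=0,\qquad\|\eta\|^2=T.
\label{eta}
\end{equation}

The magnetic translations $W_qf(k)=\ee^{-\ii Bq\times k/2}f(k+q)$, where $q\times k=q_1k_2-q_2k_1$, commute with $\Pi_\mu$ and satisfy
\begin{equation}
W_qW_p=\ee^{\ii Bq\times p/2}\,W_{q+p}=\ee^{\ii Bq\times p}\,W_pW_q .
\label{Weyl}
\end{equation}
In our gauge $\alpha$ is periodic, which forces $\chi_G(k)=BG\times k/2+\text{const}$. Relation \eqref{quasi} then says that each $u_i$ is a joint eigenfunction of the $W_G$, $G\in\Gamma^\star$, with eigenvalues that depend only on the class of $i$. We use the standard Landau theory on such a joint eigenspace, which describes a torus pierced by $C$ flux quanta \cite{HaldaneRezayi}. The operator $b^\dagger b$ has eigenvalues $0,1,2,\dots$, each of multiplicity $C$. On bounded functions, the orthogonal projector on $\ker b$ is given by the usual integral kernel on the plane, of modulus $(B/2\pi)\,\ee^{-B|k-k'|^2/4}$; see for instance \cite[Prop.~3.3]{Abrikosov}.

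Let now $v=(v_1,\dots,v_N)$ be any solution of $bv=0$ obeying \eqref{quasi}, and let $n=|v|^2$ be its density. For $\gamma\in\Gamma$, define $q_\gamma$ by $\gamma\cdot k=Bq_\gamma\times k$ and put
\begin{equation}
\tau=\tau(\gamma)=|\gamma|^2/2B .
\end{equation}
By \eqref{Weyl}, $W_{q_\gamma}$ commutes with all $W_G$. Multiplication by $\ee^{-\ii\gamma\cdot k}$ equals $W_{q_\gamma}\ee^{-\ii q_\gamma\cdot\Pi}$. The second factor is a displacement operator of the oscillator $b$, with diagonal matrix elements $L_j(\tau)\ee^{-\tau/2}$, where $L_j$ are the Laguerre polynomials. For $n$ and for $n_j=|(b^\dagger)^jv|^2$, this gives
\begin{equation}
\widehat n(\gamma)=\ee^{-\tau/2}\av{(v,W_{q_\gamma}v)},\qquad
\widehat{n_j}(\gamma)=j!\,L_j(\tau)\,\widehat n(\gamma).
\label{form}
\end{equation}
In particular $|\widehat n(\gamma)|\leq\ee^{-\tau/2}\,\widehat n(0)$. The vectors $q_\gamma$ with $\gamma\in C\Gamma$ make up $\Gamma^\star$. In convention I, each of the corresponding $W_{q_\gamma}$ multiplies all the $v_i$ by the same phase, so that
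\begin{equation}
|\widehat n(\gamma)|=\ee^{-\tau/2}\,\widehat n(0)\qquad\text{for }\gamma\in C\Gamma\text{ in convention I}.
\label{forced}
\end{equation}

In a general convention no particular harmonic need be present, but the low harmonics cannot all be small. To show this we borrow a function from the theory of circle packings. Its existence was conjectured by Cohn and Elkies \cite{CohnElkies} and recently proved in \cite[Thm.~1.1]{Certificate}. After normalization, that theorem provides a real radial Schwartz function $x\mapsto h(|x|^2)$ on $\bm R^2$ with nonnegative Fourier transform and
\begin{equation}
h(0)=1,\qquad h(y)\leq0\ \text{ for }y\geq1,\qquad\int h(|x|^2)\,\dd^2x=\frac{\sqrt3}2\,.
\label{CE}
\end{equation}
Positivity of the transform implies $h\leq1$. We also have
\begin{equation}
h(1)=0,\qquad h'(1)=-\tfrac16 ,
\label{slope}
\end{equation}
by a dilation argument used in \cite{Certificate}. Indeed, Poisson summation over the triangular lattice of minimal distance $1$ gives $\sum_xh(|x|^2/s)\geq s$ for all $s>0$. At $s=1$ the sign condition forces equality, so $h$ vanishes on every nonzero shell. Beyond the first shell these zeros are local maxima, where $h'=0$. The two sides of the inequality have the same derivative at $s=1$, which gives $-6h'(1)=1$.

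We claim that the density $n$ satisfies
\begin{equation}
\sum_{\gamma\neq0}h\Big(\frac\tau{t+1}\Big)\,\ee^{\tau}\,|\widehat n(\gamma)|^2\ \geq\ \frac{\widehat n(0)^2}{t}\,.
\label{LP}
\end{equation}
The argument belongs to the family of linear programming bounds, known for designs on a torus \cite{Yudin} and for quantum and bosonic codes \cite{ShorLaflamme,Burchards}. For a single component, bounding the fluctuations of $n$ is the Abrikosov problem, treated in \cite{Abrikosov}.

To prove \eqref{LP}, note that the $N_l$ components of $v$ in one class lie in the same $C$-dimensional space. A constant unitary mixing of them leaves $n$ unchanged and makes all but $\min(N_l,C)$ of them vanish. We may thus regard $v$ as a vector in a direct sum $\mathcal V$ of $r$ lowest Landau levels, with $\dim\mathcal V=rC$. Conjugation by $W_{q_\gamma}$ is a unitary representation of $\Gamma$ on the operators of $\mathcal V$, equipped with the Hilbert--Schmidt product, because the phases in \eqref{Weyl} cancel. Decomposing $\rho=|v\rangle\langle v|$ into characters and using \eqref{form}, we get a finite sum
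\begin{equation}
\ee^\tau|\widehat n(\gamma)|^2=\tr\big(\rho\,W_{q_\gamma}\rho\,W_{q_\gamma}^{-1}\big)=\sum_{p\in\BZ}\mu_p\,\ee^{\ii p\cdot\gamma},\qquad\mu_p\geq0 .
\end{equation}
Here $\mu_0$ is the squared norm of the invariant part of $\rho$. The identity of $\mathcal V$ is invariant, so $\mu_0\geq(\tr\rho)^2/(rC)=\widehat n(0)^2/(rC)$. Multiply by $h(\tau/s)$ and sum over $\Gamma$. By Poisson summation every $p$ contributes a nonnegative amount, and $p=0$ contributes at least
\begin{equation}
\frac{\mu_0}{\mathcal A}\int h\Big(\frac{|x|^2}{2Bs}\Big)\dd^2x=\frac{\sqrt3\,Bs\,\mu_0}{\mathcal A}\ \geq\ \frac st\,\widehat n(0)^2 .
\end{equation}
Taking $s=t+1$ and subtracting the term $\gamma=0$ gives \eqref{LP}.

Statement (i) follows by projecting $u$ on the lowest level. Write $u=v+w$ with $bv=0$ and $w\perp\ker b$, and put $y=\|w\|^2$, so that $\widehat n(0)=1-y$. The gap of $b^\dagger b$ and \eqref{eta} give
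\begin{equation}
2By\ \leq\ 2B\|bu\|^2=T+\sum_{\gamma\neq0}\frac{|\widehat\Omega(\gamma)|^2}{|\gamma|^2}\ \leq\ T+\frac{\sigma^2}{a^2}\,.
\label{gap}
\end{equation}
The modulus of the projection kernel has integral $2$ and $|u|=1$, so $|v|\leq2$. Thus $|n-1|\leq3|w|$ and $\sum_{\gamma\neq0}|\widehat n(\gamma)|^2\leq9y$. All the weights in \eqref{LP} are at most $\ee^{t+1}$, whence
\begin{equation}
9y\ \geq\ (1-y)^2\,\ee^{-t-1}/t .
\end{equation}
If $y<\ee^{-t}/(26t)$, then $y<10^{-3}$ because $t>3.6$, and this inequality fails because $9\ee<25$. Together with \eqref{gap}, this proves \eqref{allr}. In convention I with $C=1$, we use \eqref{forced} instead and find $9y\geq(1-y)^2\sum_{\gamma\neq0}\ee^{-\pi|\gamma|^2/\mathcal A}$. By Montgomery's theorem \cite{Montgomery}, this sum is smallest for the triangular lattice, where it exceeds $6\,\ee^{-2\pi/\sqrt3}>0.159$. It follows that $y>1/60$, which completes (i).

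The sharp bound needs a finer relation between $D$ and the harmonics of the density. In this step, $t\to\infty$ may be any parameter along a sequence of bands such that
\begin{equation}
B/a^2\leq\ee^{o(t)},\qquad D\leq3\,t\,\ee^{-t/2}.
\label{regime}
\end{equation}
The letter $\delta$ will stand for any quantity bounded by $\ee^{-t/2+o(t)}$. At most $(1+2R/a)^2$ points of $\Gamma$ have $|\gamma|\leq R$. Hence at most $\ee^{o(t)}$ points have $\tau\leq t+1$, and $\sum_\gamma(1+\tau)^3\ee^{-\tau/4}\leq\ee^{o(t)}$. The same count and the Cauchy--Schwarz inequality give
\begin{equation}
\sup|\phi|\ \leq\ \sigma\Big(\sum_{\gamma\neq0}|\gamma|^{-4}\Big)^{1/2}=O(\sigma/a^2)\ \leq\ \delta .
\end{equation}
We remove the nonuniform part of the curvature with the Aharonov--Casher factor \cite{AharonovCasher}, setting $\psi=\ee^\phi u$. By \eqref{eta}, $\sqrt{2B}\,b\psi=\ee^\phi\eta$. This time we decompose $\psi=v+w$, with $bv=0$ and $w\perp\ker b$. Then
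\begin{equation}
\|w\|\ \leq\ \omega:=\|bw\|\ \leq\ (1+o(1))\sqrt{T/2B}\ \leq\ \delta .
\label{omega}
\end{equation}
Introduce the periodic functions $c_j=((b^\dagger)^jv,w)$ and $d_j=((b^\dagger)^jv,bw)$. The normalization of $u$ reads
\begin{equation}
n=\ee^{2\phi}-c_0-\overline{c_0}-|w|^2 .
\label{norm}
\end{equation}
It implies $\av{|n-1|}\leq\delta$. Therefore $\widehat n(0)=1+o(1)$, and $|\widehat n(\gamma)|\leq\delta$ for $\gamma\neq0$. The geometric mean of this bound and of $|\widehat n(\gamma)|\leq\ee^{-\tau/2}\widehat n(0)$ shows that $\sum_{\gamma\neq0}(1+\tau)^3|\widehat n(\gamma)|\to0$. By \eqref{form}, $n_j\to j!$ uniformly in $k$ for $j\leq3$. Moreover $(\psi,b\psi)=0$ because $(u,\eta)=0$, so $d_0=-(w,bw)$. We have obtained
\begin{equation}
|\widehat{d_0}(\gamma)|\leq\omega^2,\qquad\|d_1\|\leq(1+o(1))\,\omega,\qquad\|d_2\|+\|c_3\|=O(\omega).
\label{sizes}
\end{equation}
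The Leibniz rule $-\ii\partial_+(f,f')=\sqrt{2B}\,[(f,bf')-(b^\dagger f,f')]$ gives $\kappa\,\widehat{c_j}=\widehat{d_j}-\widehat{c_{j+1}}$, where $\kappa=(\gamma_1+\ii\gamma_2)/\sqrt{2B}$ and $|\kappa|^2=\tau$. Using it three times, we find the exact identity
\begin{equation}
\widehat{c_0}=\frac{\widehat{d_0}}\kappa-\frac{\widehat{d_1}}{\kappa^2}+\frac{\widehat{d_2}-\widehat{c_3}}{\kappa^3}\qquad(\gamma\neq0).
\label{ladder}
\end{equation}
The first term is quadratically small. This is the reason why a violation of the trace condition is inefficient at cancelling a high harmonic.

Fix $0<\beta<1/2$. Let $S$ be the set of $\gamma\in\Gamma$ with $(1-\beta)t\leq\tau\leq t+1$, and let $\|\cdot\|_S$ be the $\ell^2$ norm on $S$. Parseval's identity, \eqref{sizes} and \eqref{ladder} give
\begin{equation}
\|\widehat{c_0}\|_S\ \leq\ \frac{(1+o(1))\,\omega}{(1-\beta)t}+\delta^2 .
\end{equation}
The same bound holds for $\overline{c_0}$, since $S=-S$. Next, $2|\widehat\phi|=|\widehat\Omega|/(B\tau)$, so $\|2\widehat\phi\|_S\leq\sigma/[B(1-\beta)t]$. The functions $\ee^{2\phi}-1-2\phi$ and $|w|^2$ have all their Fourier coefficients bounded by $\delta^2$, and $S$ has at most $\ee^{o(t)}$ elements. Inserting these estimates and \eqref{omega} into \eqref{norm}, we conclude that
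\begin{equation}
\|\widehat n\|_S\ \leq\ \frac{1+o(1)}{(1-\beta)t}\left(\frac\sigma B+\sqrt{\frac{2T}B}\right)+\ee^{-t+o(t)} .
\label{shell}
\end{equation}

We can now prove (ii), with $t$ given again by \eqref{rank}. Since $\sqrt6<3$, it suffices to consider subsequences that satisfy \eqref{regime}. In \eqref{LP}, the terms with $\tau>t+1$ are nonpositive. Those with $\tau<(1-\beta)t$ add up to at most $\ee^{(1-\beta)t}\delta^2=o(1/t)$. Let $\lambda_\beta$ be the maximum of $|h'|$ on $[1-2\beta,1]$. Using $h(1)=0$ and $x\ee^{-x}\leq\ee^{-1}$, we have on $S$, for large $t$,
\begin{equation}
h\Big(\frac\tau{t+1}\Big)\ee^\tau\ \leq\ \lambda_\beta\,\frac{t+1-\tau}{t+1}\,\ee^\tau\ \leq\ \lambda_\beta\,\frac{\ee^t}t\,.
\end{equation}
Thus \eqref{LP} implies $\|\widehat n\|_S^2\geq(1-o(1))\,\ee^{-t}/\lambda_\beta$. Comparison with \eqref{shell} yields
\begin{equation}
\liminf\frac D{t\,\ee^{-t/2}}\ \geq\ \frac{1-\beta}{\sqrt{\lambda_\beta}}\,.
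\end{equation}
By \eqref{slope}, the right-hand side tends to $\sqrt6$ as $\beta\to0$, and \eqref{main} follows.

The lower bounds in (iv) need no new estimate. For convention II, use \eqref{allr} with $r\leq N$, noting that its left-hand side is at most $\max(\frac12,B/a^2)\,D^2$. For convention I, apply \eqref{shell} with $t=t_\Gamma$, where we may again assume \eqref{regime} because $z\leq6$. The $z$ shortest vectors of $C\Gamma$ have $\tau=t_\Gamma$, so \eqref{forced} gives $\|\widehat n\|_S\geq(\sqrt z-o(1))\,\ee^{-t_\Gamma/2}$. Letting $\beta\to0$, we get \eqref{convI} as a lower bound.

Let us turn to the bands that reach these bounds. Their building blocks are known: they are the theta functions behind the Kapit--Mueller model \cite{KapitMueller} and the construction of Mera and Ozawa \cite{MeraOzawa}. Given $\Gamma$, $C$ and $N$, set $B=C\mathcal A/2\pi$ and choose a sublattice $\Lambda\subset\Gamma$ of index $NC$. The vectors $q_\gamma$, $\gamma\in\Lambda$, form a lattice with $N$ flux quanta per cell. The corresponding magnetic translations commute, and a joint eigenspace of them in $\ker b$ has dimension $N$. By \eqref{Weyl}, the $W_p$ with $p\in\Lambda^\star$ act unitarily on this space. Among them are the $W_G$, $G\in\Gamma^\star$, which commute with each other. Take an orthogonal basis $v_1,\dots,v_N$ of their joint eigenfunctions, with $\|v_i\|^2=1/N$. The ratio of the eigenvalues of $W_G$ on $v_i$ and on $v_1$ is a character $\ee^{\ii G\cdot\xi_i}$ of $\Gamma^\star$. Hence $v$ obeys \eqref{quasi} for convention II on the crystal with orbitals at $x_i=\xi_i$.

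The density $n=|v|^2$ is unchanged by a unitary change of basis, so it is $\Lambda^\star$-periodic. By \eqref{form},
\begin{equation}
|\widehat n(\gamma)|=\ee^{-\tau/2}\ \text{ for }\gamma\in\Lambda,\qquad\widehat n(\gamma)=0\ \text{ otherwise}.
\end{equation}
Let $t_\Lambda$ be the smallest nonzero value of $\tau$ on $\Lambda$, and suppose that $t_\Lambda\to\infty$. At most $(1+2\sqrt m)^2$ points of $\Lambda$ have $\tau\leq mt_\Lambda$. In units where $B=1$, the derivatives of order $j\geq0$ of $n-1$ are therefore $O(t_\Lambda^{j/2}\ee^{-t_\Lambda/2})$. In particular $n>0$, and $u=v/\sqrt n$ defines a band. It satisfies \eqref{eta} with $\eta=0$ and $\phi=\frac12\ln n+\text{const}$. Thus $T=0$, $g_{\mu\nu}=\frac12\Omega\,\delta_{\mu\nu}$ and $\Omega=B+\frac12\Delta\ln n$, and the Chern number has modulus $C$. Expanding the logarithm gives $\sigma/B=O(t_\Lambda\ee^{-t_\Lambda/2})$. If $\Lambda$ keeps a fixed shape, with $z$ shortest vectors, it gives more precisely
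\begin{equation}
\sigma/B=(\sqrt z+o(1))\;t_\Lambda\,\ee^{-t_\Lambda/2}.
\label{example}
\end{equation}

Three choices of $\Lambda$ are needed. The first is $\Lambda=C\Gamma$, with $N=C$. The $q_\gamma$ then make up $\Gamma^\star$, so all $\xi_i$ may be taken to vanish and we are in convention I. These are the bands of \cite{MeraOzawa}. They have $t_\Lambda=t_\Gamma$, so \eqref{example} matches \eqref{convI}. For triangular $\Gamma$, they give \eqref{line} with $\theta=0$.

For the second choice, start from a triangular $\Lambda$ and a basis $p_1,p_2$ of $\Lambda^\star$. Define $\Gamma$ by requiring that $p_1$ and $NCp_2$ span $\Gamma^\star$. The cell of $\Lambda$ has area $2\pi BN$, so $t_\Lambda=2\pi N/\sqrt3$ and $B|p_1\times p_2|=2\pi/N$. By \eqref{Weyl}, $W_{p_2}$ multiplies the eigenvalues of $W_{p_1}$ by a primitive $N$th root of unity. These $N$ eigenvalues are then distinct, and so are the $\xi_i$ modulo $\Gamma$. Hence $r=N$, and \eqref{example} gives \eqref{line} with $\theta=0$. The growth condition holds because $NC\Gamma\subset\Lambda$ implies $B/a^2\leq(NC)^2$.

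For the third choice, keep $\Gamma$ and $C$ fixed. Take two shortest generators of a triangular lattice of cell area $(N-c\sqrt N)C\mathcal A$, and move each to a nearest point of $C\Gamma$. The area changes by $O(\sqrt N)$. For a large enough constant $c$, the new vectors span a sublattice of index $N'C$ with $N'\leq N$ an integer, and $t_\Lambda=2\pi N/\sqrt3+O(\sqrt N)$. Adding $N-N'$ empty orbitals completes the proof of (iv).

It remains to reach the other points of the line \eqref{line}. We use Moser's flow \cite{Moser}, following the idea of Varjas \emph{et al.} \cite{Varjas} to flatten the curvature by reparametrizing $\BZ$. Start from one of the first two families, and put $\Omega_\zeta=B+\zeta\Delta\phi$. Let $\Phi$ be the flow of the periodic vector field $-\operatorname{grad}\phi/\Omega_\zeta$ from $\zeta=1-\theta$ to $\zeta=1$. As $\Phi(k+G)=\Phi(k)+G$, the vector $u\circ\Phi$ defines a band in the same convention. The flow transports the form $\Omega_\zeta\,\dd k_1\wedge\dd k_2$, since $\partial_\zeta\Omega_\zeta=\Delta\phi$. The new curvature is therefore exactly $\Omega'=\Omega_{1-\theta}$, and $\sigma'=(1-\theta)\sigma$. The Jacobian matrix of $\Phi$ is
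\begin{equation}
J_{\mu\nu}=\delta_{\mu\nu}-\theta\,\big[B^{-1}\partial_\mu\partial_\nu\phi+O(\ee^{-t+o(t)})\big].
\end{equation}
Pulling back the metric $\frac12\Omega\,\delta_{\mu\nu}$, we find
\begin{equation}
T'=\Big\langle\frac{\Omega\circ\Phi}2\big[(J_{11}-J_{22})^2+(J_{12}+J_{21})^2\big]\Big\rangle=(1+o(1))\,\frac{\theta^2\sigma^2}{2B}\,,
\end{equation}
where we used $\av{(\partial_1^2\phi-\partial_2^2\phi)^2+4(\partial_1\partial_2\phi)^2}=\av{(\Delta\phi)^2}$. This proves (iii). All these projectors are real analytic. Each band is thus the flat valence band of a Hamiltonian $1-2P_k$ with exponentially decaying hoppings.

The lower bounds extend to the scalar curvature and the metric of a subbundle $\mathcal E$ of any rank $M$, the setting of \cite{FCG}. For an orthonormal frame $u^1,\dots,u^M$ of $\mathcal E$, put $U=u^1\wedge\dots\wedge u^M$. The part of $\dd U$ orthogonal to $U$ is the sum of the $M$ mutually orthogonal terms in which one factor $u^m$ is replaced by $(1-P)\dd u^m$. Hence $U$ has the same $\Omega$ and $g$ as $\mathcal E$. It obeys \eqref{quasi} with the $\binom NM$ vectors $\xi_{i_1}+\dots+\xi_{i_M}$, so (i) and (ii) hold with $r$ computed from these sums. In convention I the sums still lie in $\Gamma$. Then $r\leq C$, and \eqref{convI} remains the optimum for every $M$, as one sees by adding $M-1$ filled orbitals to the first family. For several bands in convention II, we do not claim that the resulting exponent is optimal.

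To summarize, the choice of parallel transport restricts the set of geometries available to all models, and the integer $r$ measures this restriction. Each of the two Landau properties can be improved at the expense of the other, but asymptotically no better than along the line \eqref{line}. On a given Bravais lattice and at fixed Chern number, reaching $D\leq\epsilon$ with a single band requires $(\sqrt3/\pi+o(1))\ln(1/\epsilon)$ orbitals in the canonical convention, and that many suffice. In the periodic convention, no number of orbitals suffices once $\epsilon$ is small. The constants in \eqref{allr} and \eqref{main}, and the lower bound for convention II in (iv), rest on the computer-assisted theorem of \cite{Certificate}. The bound $1/30$, the optimum \eqref{convI} and the constructions do not use it.

\end{document}
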